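\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[Th]{Definition}
\newtheorem{remark}[Th]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\en}{\mathbf{e}}
\newcommand{\aeff}{a_{\mathrm{eff}}}
\newcommand{\tp}{\tilde\partial}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\title[Local energy decay for damped waves on non-stationary space-times]{A Characterization of Integrated Local Energy Decay for Damped Waves on Non-Stationary Space-Times}
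\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that geometric control is necessary and sufficient for integrated local energy decay of damped waves on asymptotically flat space-times of dimension $1+n$, $n\geq3$, whenever the variation of the metric over long, late time windows stays bounded. The variation need not be small or slow, and the damping need only be measurable in time. For arbitrary time dependence of the metric and damping of either sign, we characterize the high frequency estimate by a control condition which includes the frequency shift along rays. Counterexamples show that the decay assumed of the damping is optimal and that, if the time dependence is unrestricted, no condition on the rays characterizes local energy decay.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background}
Integrated local energy estimates, which go back to Morawetz \cite{Mo68}, bound the time integral of the energy in a compact set by the initial energy. Trapped null geodesics rule them out for undamped waves \cite{Ra69,Sb15}. Metcalfe, Sterbenz, and Tataru \cite{MST20} showed that the only other obstructions for stationary, asymptotically flat operators are spectral, and they also treated almost stationary non-trapping operators.

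A damping term can compensate for trapping if it satisfies the geometric control condition of Rauch and Taylor \cite{RT74} on the trapped rays. Bouclet and Royer \cite{BR14} proved this on asymptotically Euclidean manifolds. Kofroth \cite{Ko22} proved it on stationary, asymptotically flat space-times of dimension $1+3$, with a smooth, compactly supported, time-independent damping, and he later added potentials under spectral hypotheses \cite{Ko23}.

Two recent papers, both in dimension $1+3$, are the closest to this one. Kleinhenz and McNulty \cite{KM25} keep the metric stationary and allow a smooth, short-range, time-dependent damping (see \cite{Kl23} for compact manifolds). Arsenault and Tohaneanu \cite{AT26} keep the damping of \cite{Ko22} and let the metric depend on time. Under geometric control they obtain a high frequency estimate whose right-hand side contains the energy at the final time, and they obtain local energy decay when $\partial_tg$ is uniformly small. They ask how far this assumption can be weakened, and whether it can be dropped.

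We show that the smallness of $\partial_tg$ can be replaced by a bound, of any size, on the variation of $g$ over long windows. In this class, local energy decay is \emph{equivalent} to geometric control. We also show that the assumption cannot be dropped altogether, even when every ray is a straight line. At high frequencies, on the other hand, we give a necessary and sufficient condition with no restriction on the time variation and no final energy on the right-hand side.

\subsection{Problem Setup and Main Results}
Let $n\geq3$. Write $\partial=(\partial_t,\nabla)$, $r=|x|$, $B_R=\{r\leq R\}$, and $A_j=\{2^j\leq\jx<2^{j+1}\}$ for $j\geq0$. On $\R_+\times\R^n$ we consider
\[
P=\Box_g+a\partial_t,\qquad \Box_g=-\partial_\alpha g^{\alpha\beta}\partial_\beta,
\]
where $g=(g^{\alpha\beta}(t,x))$ is real, symmetric, and $C^2$, and $a(t,x)$ is real and measurable. Let $m=\operatorname{diag}(-1,1,\dots,1)$.

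\begin{definition}
We call $P$ \emph{asymptotically flat} if there are $M\geq1$ and a summable positive sequence $(c_j)$ such that
\begin{gather}
-g^{00}\geq M^{-1},\qquad g^{ij}\xi_i\xi_j\geq M^{-1}|\xi|^2,\qquad |\partial^2g|\leq M,\label{hyp1}\\
|g-m|+\jx|\partial g|\leq c_j,\qquad \jx|a|\leq c_j\qquad\text{on }\R_+\times A_j.\label{hyp2}
\end{gather}
\end{definition}

The first two inequalities say that the time slices are uniformly space-like and that $\partial_t$ is uniformly time-like. A constant is \emph{structural} if it depends only on $n$, $M$, and $(c_j)$. We measure the rate of flatness by
\[
\omega(\rho)=\rho^{-1/2}+\sum_jc_j\min(1,2^j/\rho)^{1/2}.
\]
This function decreases to zero, and $\rho^{1/2}\omega(\rho)$ is non-decreasing.

Put $|\tp u|=|\partial u|+\jx^{-1}|u|$. On a compact time interval $I$, set $N_j(u)=2^{-j/2}\norm{\tp u}_{L^2(I\times A_j)}$ and
\begin{gather*}
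\norm{u}_{LE}=\sup_j2^{-j/2}\norm{u}_{L^2(I\times A_j)},\qquad \norm{u}_{LE^1}=\sup_jN_j(u),\qquad
\norm{f}_{LE^*}=\sum_j2^{j/2}\norm{f}_{L^2(I\times A_j)},\\
\norm{u}_X=\norm{u}_{LE^1}+\norm{\partial u}_{L^\infty L^2},\qquad \norm{f}_Y=\norm{f}_{LE^*+L^1L^2}.
\end{gather*}
Let $\W_I$ consist of all $u\in C(I;H^1)\cap C^1(I;L^2)$ with bounded support and $\Box_gu\in L^1L^2$. By Friedrichs' lemma, $C^2$ functions are dense in this class, so it gives the same estimates as the class used in \cite{Ko22}.

\begin{definition}
We say that \emph{local energy decay} holds if
\begin{equation}\label{LED}
\norm{u}_X\leq C\big(\norm{\partial u(\min I)}_{L^2}+\norm{Pu}_Y\big),\qquad u\in\W_I,
\end{equation}
for all $I=[0,T]$, with $C$ independent of $T$. We say that the \emph{high frequency estimate} holds if this is true with $\norm{\jx^{-2}u}_{LE}$ added inside the parentheses.
\end{definition}

Write $\zeta=(\tau,\xi)$ and $p=g^{\alpha\beta}\zeta_\alpha\zeta_\beta$. A \emph{ray} is a null bicharacteristic $\gamma(t)=(t,x(t),\zeta(t))$ of $p$, parameterized by $t$, with $\zeta$ taken up to a non-zero constant factor. We define the energy density and the \emph{effective damping} by
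\[
\en(\zeta)=\tfrac12\big(-g^{00}\tau^2+g^{ij}\xi_i\xi_j\big),\qquad \aeff=\frac{a\tau^2-\frac12\partial_tp}{\en(\zeta)}.
\]
Along a ray, $\partial_tp/(2\en)=\frac{d}{dt}\log|\tau|$ is the rate of blue shift.

\begin{definition}
A function $b$ on the rays is \emph{controlling} if for each $R$ there are $T_R,\beta_R>0$ such that
\begin{equation}\label{GCC}
\int_s^{s+T_R}b(\gamma(t))\,dt\geq\beta_R
\end{equation}
whenever $s\geq0$ and the ray $\gamma$ stays in $B_R$ during $[s,s+T_R]$. The \emph{geometric control condition} holds if $a$ is controlling.
\end{definition}

This is the form of the condition used in \cite{AT26}. For stationary $g$, compactness shows that the middle of a long ray segment in $B_R$ is close to a trapped ray, so it also agrees with the conditions of \cite{Ko22,KM25} in their settings.

Our first theorem places no restriction on the size of $\partial_tg$ or on the sign of $a$.

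\begin{Th}\label{HFthm}
Let $P$ be asymptotically flat, with $a$ uniformly continuous. Then the high frequency estimate holds if and only if $\aeff$ is controlling.
\end{Th}

For the full estimate, we measure the time variation of the metric by
\[
V(L)=\limsup_{s\to\infty}\int_s^{s+L}\norm{\partial_tg(t)}_{L^\infty}\,dt.
\]
We call a measurable function \emph{uniformly continuous in $x$} if it has a modulus of continuity in $x$ which is independent of $t$. The following is our main theorem.

\begin{Th}\label{LEDthm}
Let $P$ be asymptotically flat, with $a\geq0$ uniformly continuous in $x$. Suppose that $V$ is bounded or, more generally, that
\begin{equation}\label{var}
\liminf_{L\to\infty}\frac{V(L)}{\log(1/\omega(L))}=0.
\end{equation}
Then local energy decay holds if and only if the geometric control condition holds.
\end{Th}

\begin{remark}
One has $V=0$ if $g$ is stationary, or if $\norm{\partial_tg(t)}_{L^\infty}\to0$ at any rate. The function $V$ is also bounded if $g$ switches in unit time between two fixed metrics at each of the times $k^2$, although $\partial_tg$ is then neither small nor integrable. If $c_j$ decays geometrically, then $V(L)=o(\log L)$ suffices. The damping may be turned on and off on a measurable set of times.
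\end{remark}

Sufficiency comes from a quantitative statement in which $a$ is only measurable.

\begin{Th}\label{quant}
Let $P$ be asymptotically flat, and suppose that $a\geq b\geq0$, where $b(t,x)$ is controlling and uniformly continuous in $x$. There is $\delta>0$, depending only on the structural constants and on the modulus of continuity and control constants of $b$, such that local energy decay holds if
\[
1+V(L)\leq\delta\log(1/\omega(L))\qquad\text{for some }L\geq1.
\]
\end{Th}

The hypothesis holds when $|\partial_tg|\leq1/L$ with $L$ large. Thus Theorem \ref{quant} contains the local energy decay theorems of \cite{Ko22,KM25,AT26}. Our last theorem limits further improvements.

\begin{Th}\label{sharp}
In each of the following cases the geometric control condition holds and local energy decay fails.
\begin{enumerate}
\item[(a)] Given any positive sequence with $\sum d_j=\infty$, one can take $g=m$ and a smooth, radial, time-independent $a$ with $0\leq\jx a\leq d_j$ on $A_j$.
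\item[(b)] Given any small $\varepsilon>0$, one can take $0\leq a\in C_c^\infty(\R^n)$ and a smooth, time-periodic $g$, equal to $m$ outside $B_2$, with $|\partial_tg|\leq C\varepsilon$. Here $C$ and the structural constants are independent of $\varepsilon$.
\item[(c)] One can take $a=0$ and $g=w(t,x)m$, where $w>0$ is smooth, time-periodic, and equal to $1$ for large $|x|$.
\end{enumerate}
\end{Th}

Part (a) shows that the decay of $a$ in \eqref{hyp2} is optimal. Parts (b) and (c) answer the second question of \cite{AT26} negatively. In (c), the rays and the effective damping are those of Minkowski space, so no condition on them can characterize local energy decay in general. We do not decide whether Theorem \ref{LEDthm} extends to all metrics with $V(L)=o(L)$; our proof of necessity does cover that range.

Section \ref{HFsec} contains the basic multiplier estimates and the proof of Theorem \ref{HFthm}. In Section \ref{LEDsec} we treat bounded frequencies and rough damping, show that local energy decay can be checked on windows of one fixed length, and prove Theorems \ref{LEDthm} and \ref{quant}. Theorem \ref{sharp} is proved in Section \ref{CEsec}.

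\subsection{Cutoff Notation and Conventions}
Fix a smooth radial $\chi$, with $0\leq\chi\leq1$, which equals $1$ on $B_1$ and is supported in $B_2$. Let $\chi_{<R}=\chi(\cdot/R)$ and $\partial_+=\partial_t+\partial_r$. Implicit constants are structural unless we say otherwise. We may assume that $u$ is real, and real quadratic forms are extended to complex vectors as Hermitian forms.

We freely use Hardy's inequality and the standard theory for Lipschitz $g$ and bounded $a$: well-posedness, the energy inequality on bounded time intervals in either direction, and its local version on cones. A structural constant $c_*\geq1$ bounds both the propagation speed and the speed of rays. If the intervals $I_k\subset I$ have bounded overlap, Minkowski's inequality gives
\begin{equation}\label{sqsum}
\sum_k\norm{f}_{Y(I_k)}^2\lesssim\norm{f}_{Y(I)}^2.
\end{equation}
Note also that $\norm{f}_{L^1L^2(I_k\times B_R)}\lesssim_{|I_k|,R}\norm{f}_{Y(I_k)}$.

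\section{High Frequency Analysis}\label{HFsec}
\subsection{Introduction}
High frequency energy in a fixed ball has either stayed there for a long time or entered recently. In the first case it has been damped. In the second it is detected by $\partial_+u$, which we can estimate without knowing the energy at the final time. We begin with that estimate.

\subsection{Starting Energy Estimates}
For a vector field $Z$ and a function $w$, the product rule gives
\begin{equation}\label{mult}
(\Box_gu)(Zu+wu)=\partial_\alpha J^\alpha+K,
\end{equation}
where
\begin{align*}
J^\alpha&=\tfrac12Z^\alpha g(\partial u,\partial u)-g^{\alpha\beta}\partial_\beta u\,(Zu+wu),\\
K&=g^{\alpha\beta}\partial_\alpha Z^\mu\,\partial_\beta u\,\partial_\mu u+(w-\tfrac12\dv Z)\,g(\partial u,\partial u)-\tfrac12(Zg)(\partial u,\partial u)+u\,g(\partial w,\partial u).
\end{align*}
The choice $Z=\partial_t$, $w=0$ yields the energy identity
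\begin{equation}\label{energy}
\frac{d}{dt}\int\en(\partial u)\,dx+\int au_t^2\,dx=\int\Big(u_t\,Pu+\tfrac12(\partial_tg)(\partial u,\partial u)\Big)dx.
\end{equation}
The next proposition uses the multiplier of \cite{St05,MS06}, and a variant in the direction $\partial_+$ in the spirit of \cite{DR10}.

\begin{prop}\label{ext}
Let $P$ be asymptotically flat, $I=[s,T]$, $u\in\W_I$, and $\D=\norm{\partial u(s)}_{L^2}^2+\norm{Pu}_Y\norm{u}_X$. For $j\geq0$, $\rho\geq1$, and a structural radius $R_0\geq1$,
\begin{align}
N_j(u)^2&\lesssim\D+\norm{\partial u(T)}_{L^2}^2+\omega(2^j)\norm{u}_X^2,\label{far}\\
\rho^{-1}\big\lVert|\partial_+u|+\jx^{-1}|u|\big\rVert_{L^2(I\times B_{4\rho})}^2&\lesssim\D+\omega(\rho)\norm{u}_X^2,\label{incoming}\\
\norm{u}_X&\lesssim\norm{\partial u(s)}_{L^2}+\norm{Pu}_Y+\norm{u}_{H^1(I\times B_{R_0})}.\label{reduce}
\end{align}
\end{prop}

\begin{proof}
Integrate \eqref{mult} over $I\times\R^n$ with
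\[
Z=\varphi(\partial_r+\sigma\partial_t),\qquad \varphi=\frac r{r+\rho},\qquad w=\frac{n-1}{2(r+\rho)},\qquad\sigma\in\{0,1\}.
\]
Let $K_m,J_m$ be the expressions for $g=m$, and let $\nabla_\perp$ be the angular gradient. Then
\[
\int K_m\,dx=\int\frac{\varphi'}2(u_t^2+2\sigma u_tu_r+u_r^2)+\Big(\frac\varphi r-\frac{\varphi'}2\Big)|\nabla_\perp u|^2-\frac{\Delta w}2u^2\,dx.
\]
We have $\varphi/r\geq\varphi'=\rho/(r+\rho)^2$ and
\[
-\Delta w=\frac{n-1}2\cdot\frac{(n-3)r+(n-1)\rho}{r(r+\rho)^3}.
\]
So all terms are non-negative, and on $B_{4\rho}$ we have $\varphi'\gtrsim\rho^{-1}$ and $-\Delta w\gtrsim\rho^{-3}$.

On $A_i$, both $K-K_m$ and $au_t(Zu+wu)$ are $O\big(c_i(2^i+\rho)^{-1}|\tp u|^2\big)$. Their integrals are therefore bounded by a multiple of
\begin{equation}\label{err}
\sum_ic_i\min(1,2^i/\rho)N_i(u)^2\leq\omega(\rho)\norm{u}_X^2.
\end{equation}
The term containing $Pu$ and the boundary term at time $s$ are $O(\D)$. The boundary term at time $T$ is $O(\norm{\partial u(T)}_{L^2}^2)$. Taking $\sigma=0$ and $\rho=2^j$ proves \eqref{far}.

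For $\sigma=1$, the main boundary term at time $T$ has a good sign. Indeed,
\[
J_m^0=\tfrac12\varphi\big((\partial_+u)^2+|\nabla_\perp u|^2\big)+wu\,\partial_+u-wuu_r.
\]
Completing the square and integrating the last term by parts gives
\[
\int J_m^0\,dx\geq\int\frac w2\Big(\frac{n-1}{2r}-\frac1{r+\rho}\Big)u^2\,dx\geq0.
\]
Also $\int|J^0-J^0_m|\,dx\lesssim\omega(\rho)\norm{u}_X^2$. Hence
\[
\rho^{-1}\norm{\partial_+u}_{L^2(I\times B_{4\rho})}^2+\rho^{-3}\norm{u}_{L^2(I\times B_{4\rho})}^2\lesssim\D+\omega(\rho)\norm{u}_X^2.
\]
To get the weight $\jx^{-1}$ in \eqref{incoming}, use this bound for $u$ at each scale $2^j\leq5\rho$, multiply by $2^j/\rho$, and sum, noting that $\omega(2^j)\lesssim(\rho/2^j)^{1/2}\omega(\rho)$.

Finally, \eqref{energy} and the case $\sigma=0$, with the left side of \eqref{err} retained, give $\norm{u}_X^2\lesssim\D+\sum_ic_iN_i(u)^2$. Absorbing the tail of the sum proves \eqref{reduce}.
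\end{proof}

\subsection{Results on the Flow}
On $\{p=0\}$ we have $\en=-\frac12\tau\partial_\tau p\approx\tau^2\approx|\xi|^2$. Rays are thus integral curves of $\mathcal V=H_p/\partial_\tau p$, which is a Lipschitz vector field near $\{p=0\}$ in the cosphere bundle. For large $j$, a ray in $A_j$ satisfies
\[
\dot x=-\xi/\tau+O(c_j),\qquad|\dot x|=1+O(c_j),\qquad|\ddot x|+|\aeff|\lesssim c_j2^{-j}.
\]
We enlarge $R_0$ so that $\frac{d^2}{dt^2}|x|^2\geq1$ and $|\dot x+\xi/\tau|\leq\frac12$ when $|x|\geq R_0$. For a ray starting at time $s$, set
\[
E_\gamma(t)=\exp\Big(-\int_s^t\aeff(\gamma(t'))\,dt'\Big),\qquad \xi_r=\xi\cdot x/r.
\]

\begin{Lemma}\label{raylem}
Let $\ell\geq\rho\geq R=2R_0$, and suppose that $\aeff$ satisfies \eqref{GCC} for this $R$ on subintervals of $[s,s+3\ell]$. Let $\psi=\chi_{<2\rho}-\chi_{<R_0}$. There are $C_0,c>0$, depending only on the structural constants, $T_R$, and $\beta_R$, such that every ray satisfies
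\[
\int_{s+2\ell}^{s+3\ell}\chi_{<R_0}E_\gamma\,dt\leq\frac{C_0}\rho\int_s^{s+3\ell}\psi\,\frac{(\tau+\xi_r)^2}{\en}E_\gamma\,dt+C_0e^{-c\ell}.
\]
\end{Lemma}

\begin{proof}
By convexity of $|x|^2$, the times in $[s,s+3\ell]$ at which the ray is in $B_R$ form an interval. We may assume that it is non-empty, say $[t_1,t_2]$. For $s\leq t<t_1$, convexity gives $\dot r\leq0$ and $|x(t)|^2\geq(t_1-t)^2/2$. So the ray spends time $O(2^j)$ in $A_j$ before $t_1$, and $E_\gamma\approx1$ on $[s,t_1]$. On $[t_1,t_2]$, \eqref{GCC} and the boundedness of $\aeff$ give $E_\gamma(t)\leq Ce^{-c(t-t_1)}$.

If $t_1\leq s+\ell$, the left side is at most $Ce^{-c\ell}$. Otherwise it is at most $C$, and on $[t_1-\rho/c_*,t_1]$ we have $\psi=1$, $E_\gamma\approx1$, and $\xi_r/\tau\geq-\dot r-\frac12\geq-\frac12$. The integral on the right is then $\gtrsim\rho$.
\end{proof}

\subsection{Propagation of Energy Along Rays}
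We transfer Lemma \ref{raylem} to waves with the microlocal defect measures of G\'erard and Tartar \cite{Ge91,Ta90}. They were applied to damped waves in \cite{Le96} and to $C^2$ coefficients in \cite{Bu97}. We also use the commutator theorem of Calder\'on, Coifman, and Meyer \cite{CM78}: if $Q$ is a classical pseudodifferential operator of order one, then $\norm{[Q,h]}_{L^2\to L^2}\leq C_Q\norm{h}_{W^{1,\infty}}$.

\begin{Lemma}\label{measure}
Let $P_k$ be asymptotically flat with common structural constants. Suppose that, on $I=[s,T]$, $g_k\to g$ in $C^1_{loc}$ and $a_k\to a$ locally uniformly, with $a$ continuous. Let $v_k\in\W_I$ solve $P_kv_k=0$, have bounded energy and a common compact support, and tend to zero in $L^2$. After passing to a subsequence, there is a finite measure $\nu\geq0$ on the rays of $g$ such that
\begin{equation}\label{rep}
\lim_k\int_{I'}\!\int W(\partial v_k)\,dx\,dt=\int\!\!\int_{I'}\frac W{\en}(\gamma(t))\,E_\gamma(t)\,dt\,d\nu(\gamma)
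\end{equation}
for every interval $I'\subset I$ and every quadratic form $W$ with coefficients continuous in $(t,x)$. If $W=\phi(x)\en$ or $W=-\phi(x)g^{0\beta}\zeta_\beta\xi_j$ with $\phi$ smooth, then also
\begin{equation}\label{init}
\lim_k\int W(\partial v_k(s))\,dx=\int\frac W{\en}(\gamma(s))\,d\nu(\gamma).
\end{equation}
\end{Lemma}

\begin{proof}
Let $\mu$ be an $H^1$ defect measure of $(v_k)$ over the interior of $I\times\R^n$. Since $\Box_gv_k\to0$ in $H^{-1}_{loc}$, it is supported in $\{p=0\}$. Let $Q$ be symmetric and of order one, with compactly supported kernel and real principal symbol $q$. Then
\[
0=2\Im\langle P_kv_k,Qv_k\rangle=\langle i[\Box_{g_k},Q]v_k,v_k\rangle+2\Im\langle a_k\partial_tv_k,Qv_k\rangle.
\]
By the commutator theorem, $h\mapsto[\Box_h,Q]$ is a bounded linear map from $C^1$ to operators $H^1\to H^{-1}$. Approximating $g$ in $C^1$ and $a$ in $C^0$ by smooth functions, we obtain $\int(H_pq+2a\tau q)\,d\mu=0$. For $q=\tau\phi$ with $\phi$ homogeneous of degree zero, this reads
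\[
\int(\mathcal V\phi-\aeff\phi)\,\en\,d\mu=0.
\]
The limit $g$ is $C^{1,1}$, so $\mathcal V$ is Lipschitz. By mollification, the identity extends to Lipschitz $\phi$ for which $\mathcal V\phi$ is continuous. In the flow coordinates $(t,\gamma)$ it therefore says that $\partial_t(\en\mu)=-\aeff\,\en\mu$, whence $\en\mu=E_\gamma(t)\,dt\,d\nu$. The energy bound prevents concentration at the endpoints of $I'$, and \eqref{rep} follows.

For the forms in \eqref{init}, written with $g_k$, the functions $t\mapsto\int W(\partial v_k)\,dx$ are uniformly Lipschitz. This follows from \eqref{mult} with $Z=\phi\partial_t$ or $Z=\phi\partial_j$. Now divide \eqref{rep} by $|I'|$ and shrink $I'$ to $\{s\}$.
\end{proof}

The next statement replaces the Gaussian beams of \cite{Ra69,Sb15} at our regularity.

\begin{Cor}\label{beam}
Suppose that $a$ is continuous, and let $\gamma_0$ be a ray on $I=[s,T]$. There are solutions of $Pv_k=0$ as in Lemma \ref{measure} with $\int\en(\partial v_k(s))\,dx\to1$ and $\nu=\delta_{\gamma_0}$.
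\end{Cor}

\begin{proof}
Write $\gamma_0(s)=(s,x_0,\tau_0,\xi_0)$, and take
\[
v_k(s)=Ck^{n/2-2}\chi(k(x-x_0))e^{ik^2\xi_0\cdot x},\qquad\partial_tv_k(s)=ik^2\tau_0v_k(s),
\]
where $C$ normalizes the limiting energy. The data tend weakly to zero, so $v_k\to0$ in $L^2$. By \eqref{init}, $\nu$ is a probability measure on the rays through $(s,x_0)$, and the $\nu$-mean of $\xi(s)/\tau(s)$ is $\xi_0/\tau_0$. These rays are parameterized by $\xi(s)/\tau(s)$, which ranges over the ellipsoid $\{\eta:p(s,x_0,1,\eta)=0\}$. Since the mean also lies on the ellipsoid, strict convexity forces $\nu=\delta_{\gamma_0}$.
\end{proof}

\subsection{Proof of the High Frequency Estimate}
We prove sufficiency in a uniform form which will be needed later.

\begin{prop}\label{HFprop}
Let $a$ be uniformly continuous, and suppose that $\aeff$ satisfies \eqref{GCC} with $R=2R_0$ on subintervals of $I$. Then
\[
\norm{u}_X\leq C\big(\norm{\partial u(\min I)}_{L^2}+\norm{Pu}_Y+\norm{u}_{L^2(I\times B_C)}\big),\qquad u\in\W_I,
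\]
where $C$ depends only on the structural constants, the modulus of continuity of $a$, $T_R$, and $\beta_R$.
\end{prop}

\begin{proof}
\textbf{Step 1: One window.} Let $\ell\geq\rho\geq2R_0$ and $R'=7c_*\ell$. For $J=[s,s+3\ell]\subset I$, put $U=J\times B_{2R'}$. We claim that
\begin{equation}\label{window}
\norm{\partial u}^2_{L^2([s+2\ell,s+3\ell]\times B_{R_0})}\leq\frac{C_1}\rho\norm{\partial_+u}^2_{L^2(J\times B_{4\rho})}+C_1e^{-c\ell}\norm{\tp u}^2_{L^2(U)}
+C_{\rho,\ell}\big(\norm{u}^2_{L^2(U)}+\norm{Pu}^2_{L^1L^2(U)}\big),
\end{equation}
where $C_1$ is a large structural multiple of $C_0$.

If not, we can translate in time and find operators $P_k$ satisfying the hypotheses uniformly, and functions $u_k$ violating \eqref{window} with $s=0$ and $C_{\rho,\ell}=k$. Normalize $\norm{\tp u_k}_{L^2(U)}=1$. Then $u_k\to0$ in $L^2(U)$ and $P_ku_k\to0$ in $L^1L^2(U)$. By the Arzel\`a--Ascoli theorem, we may assume that the coefficients converge as in Lemma \ref{measure}. The limiting flow is unique, so each of its rays is a limit of rays of $g_k$ and satisfies the conclusion of Lemma \ref{raylem}.

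Let $v_k$ solve $P_kv_k=0$ with the Cauchy data of $\chi_{<R'}u_k$ at $t=0$. The energy inequality for $\chi_{<R'}u_k$, averaged over $[0,1]$, gives $\limsup\norm{\partial v_k(0)}_{L^2}\lesssim1$. The difference $\chi_{<R'}u_k-v_k$ has zero data and source $\chi_{<R'}P_ku_k+[P_k,\chi_{<R'}]u_k$. The first term tends to zero in $L^1L^2$ and the second tends to zero weakly in $L^2$. By uniqueness for the limiting equation, $v_k\rightharpoonup0$ in $H^1$, and hence $v_k\to0$ in $L^2$. By finite speed of propagation, $\partial(u_k-v_k)\to0$ in $L^2(J\times B_{4\rho})$.

Lemma \ref{measure} now applies, and $\nu$ has mass $O(1)$ by \eqref{init}. Integrating Lemma \ref{raylem} against $\nu$ gives
\[
\lim_k\int_{2\ell}^{3\ell}\!\!\int\chi_{<R_0}\en(\partial u_k)\leq\frac{C_0}\rho\lim_k\int_J\!\int\psi|\partial_+u_k|^2+O(C_0e^{-c\ell}).
\]
This contradicts the choice of $u_k$ and proves \eqref{window}.

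\textbf{Step 2: Summation.} Say that $I=[0,T]$. On $[0,\min(T,3\ell)]$ we use the energy inequality. If $T>3\ell$, we sum \eqref{window} over $s=T-3\ell$ and the smaller non-negative multiples of $\ell$. Since $\norm{\tp u}^2_{L^2(I\times B_{2R'})}\lesssim\ell\norm{u}_X^2$, the bounds \eqref{incoming} and \eqref{sqsum} yield
\[
\norm{u}^2_{H^1(I\times B_{R_0})}\lesssim C_1\big(\omega(\rho)+\ell e^{-c\ell}\big)\norm{u}_X^2+C_{\rho,\ell}\big(\D+\norm{Pu}_Y^2+\norm{u}^2_{L^2(I\times B_{2R'})}\big).
\]
Insert this in \eqref{reduce}, choose $\rho$ and then $\ell$ large, and apply Young's inequality to $\D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{HFthm}]
Sufficiency is Proposition \ref{HFprop}. Conversely, assume the high frequency estimate, and let $\gamma$ stay in $B_R$ during $[s,T]$, where $T\geq s+1$. Take $v_k$ from Corollary \ref{beam}, and let $\vartheta$ be smooth, with $\vartheta=0$ near $(-\infty,0]$ and $\vartheta=1$ on $[1,\infty)$. Then $u_k=\vartheta(t-s)v_k\in\W_{[0,T]}$ has zero data, tends to zero in $L^2$, and satisfies $\limsup\norm{Pu_k}_{L^1L^2}\lesssim1$. The estimate and \eqref{rep} give $\int_{s+1}^TE_\gamma\,dt\leq C_R$.

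We may restart this argument at any time. Since $\aeff$ is bounded, it follows that
\[
F(t):=\int_t^TE_\gamma\leq C_RE_\gamma(t)=-C_RF'(t),\qquad s\leq t\leq T.
\]
Hence $E_\gamma(T)\lesssim F(T-1)\leq C_Re^{-(T-1-s)/C_R}$. So $\int_s^T\aeff\geq1$ once $T-s$ is large in terms of $C_R$.
\end{proof}

\section{Local Energy Decay}\label{LEDsec}
We first prove \eqref{LED} on intervals where $\partial_tg$ is small, and then remove the smallness by localizing in time. As in \cite{KM25}, the damping is treated as a source at bounded frequencies.

\subsection{Low and Medium Frequencies}
For a time-independent metric $h$ and $\tau\in\R$, put
\[
P_{h,\tau}v=e^{-i\tau t}\Box_h(e^{i\tau t}v),\qquad n_j(v,\tau)^2=2^{-j}\int_{A_j}|\nabla v|^2+(\tau^2+\jx^{-2})|v|^2\,dx.
\]
We need a uniqueness theorem of Rellich type. To cover our coefficients we include a proof, which combines Kato's functional \cite{Ka59} with a frequency function as in \cite{GL86}.

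\begin{Lemma}\label{rellich}
Let $h\in C^{1,1}(\R^n)$ satisfy \eqref{hyp1} and \eqref{hyp2}. If $v\in H^1_{loc}$, $P_{h,\tau}v=0$, and $\liminf_jn_j(v,\tau)=0$, then $v=0$.
\end{Lemma}

\begin{proof}
If $\tau=0$, local boundedness of solutions gives $|v|\lesssim2^{-nj/2}\norm{v}_{L^2(A_j)}\lesssim n_j$ on the sphere $r=\frac32\cdot2^j$, for large $j$. The maximum principle then gives $v=0$ (see \cite[Chapter 8]{GT}).

Let $\tau\neq0$. Constants may now depend on $\tau$, and $r$ is always large. Put $\kappa(r)=c_j+1/r$ on $A_j$, so that $\kappa\to0$ and $\int^\infty\kappa\,dr/r<\infty$. Define $\mathcal A$ by $h^{ij}\mathcal A_j=\tau h^{0i}$, and write $\nabla'=\nabla+i\mathcal A$ and $|\xi|_h^2=h^{ij}\xi_i\bar\xi_j$. Then $v\in H^2_{loc}$ and
\[
\nabla'_ih^{ij}\nabla'_jv+qv=0,\qquad q=|\mathcal A|_h^2-\tau^2h^{00}\approx1,\qquad|\nabla q|+|\nabla\mathcal A|\lesssim\kappa/r.
\]
Let $\mu=|x/r|_h^2$ and $Z^i=h^{ij}x_j/(r\mu)$, so that $Z\cdot x/r=1$ and $\nabla Z=\nabla(x/r)+O(\kappa/r)$. Write $v_Z=Z\cdot\nabla'v$. Integrating over the sphere of radius $r$, define
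\[
\mathsf H=\int\mu|v|^2,\quad\mathsf D=\Re\int\mu\bar vv_Z,\quad\mathsf K=\int\mu|v_Z|^2,\quad\mathsf T=\int|\nabla'v|_h^2-\mathsf K,\quad\mathsf Q=\int q|v|^2,
\]
and $\Sigma=\mathsf K+\mathsf T+\mathsf Q$. The Cauchy--Schwarz inequality gives $\mathsf T\geq0$ and $\mathsf D^2\leq\mathsf{HK}$. By hypothesis, $\liminf\Sigma=0$. Apply the divergence theorem to the three vector fields
\[
\mu|v|^2Z,\qquad\Re(\bar v\,h\nabla'v),\qquad2\Re(\overline{v_Z}\,h\nabla'v)-(|\nabla'v|_h^2-q|v|^2)Z.
\]
For almost every $r$, the results are
\begin{gather*}
\mathsf H'=2\mathsf D+\frac{n-1+O(\kappa)}r\mathsf H,\qquad\mathsf D'=\mathsf K+\mathsf T-\mathsf Q,\\
(\mathsf K-\mathsf T+\mathsf Q)'=\frac2r\mathsf T-\frac{n-1}r\mathsf D'+O(\kappa/r)\Sigma.
\end{gather*}
Thus $G=\mathsf K-\mathsf T+\mathsf Q+\frac{n-1}r\mathsf D$ satisfies $G'=2\mathsf T/r+O(\kappa/r)\Sigma$ and $G+2\mathsf T=(1+O(1/r))\Sigma$. It follows that
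\[
G'\geq-C\kappa G/r,\qquad(rG)'\geq\Sigma/2.
\]
If $G$ were positive at some large radius, the first inequality would bound it below by a positive constant from then on. This contradicts $\liminf\Sigma=0$. So $G\leq0$, and the second inequality gives
\begin{equation}\label{tail}
-rG(r)\geq\frac12\int_r^\infty\Sigma\gtrsim\int_r^\infty\mathsf H.
\end{equation}

Suppose that $\mathsf H(r_1)>0$ for some large $r_1$. We have $\mathsf D'=2\mathsf K-G+\frac{n-1}r\mathsf D$. So, as long as $\mathsf H>0$, the quotient $F=\mathsf D/\mathsf H$ satisfies
\[
F'\geq-G/\mathsf H-C\kappa|F|/r,\qquad(\log\mathsf H)'\geq2F.
\]
Gronwall's inequality bounds $F$ from below. Hence $\mathsf H$ stays positive on $[r_1,\infty)$, and $\int_r^{r+1}\mathsf H\geq c\mathsf H(r)$ for some $c>0$. By \eqref{tail}, $F'\geq(c'-C\kappa|F|)/r$ with $c'>0$. Since $\kappa\to0$, $F$ is eventually positive. Then $\mathsf H$ is eventually increasing, which contradicts \eqref{tail}.

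Thus $v$ vanishes near infinity. Solutions of second order elliptic equations with real Lipschitz principal coefficients and bounded lower order coefficients have the unique continuation property \cite[Section 17.2]{Ho85}, so $v=0$.
\end{proof}

\begin{prop}\label{low}
Given $R,\eta>0$, there are $\varepsilon,C>0$, otherwise structural, with the following property. If $|\partial_tg|\leq\varepsilon$ on $I\times\R^n$, then
\[
\norm{u}_{L^2(I\times B_R)}\leq\eta\norm{u}_X+C\big(\norm{\partial u}_{L^\infty L^2}+\norm{\Box_gu}_Y\big),\qquad u\in\W_I.
\]
\end{prop}

\begin{proof}
Let $\mathcal F$ be the sum in parentheses. Choose weights $\alpha_j\in(0,1]$, infinitely many of which equal $1$, with $\sum\alpha_j\omega(2^j)<\infty$. Applying \eqref{far} to $\Box_g$ gives
\begin{equation}\label{weighted}
\sum_{j\leq J}\alpha_jN_j(u)^2\lesssim\norm{u}_X^2+J^2\mathcal F^2,\qquad J\geq1.
\end{equation}

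We claim that there are $\Lambda$ and $J$ such that, for every time-independent $h$ with the given structural constants, every $\tau\in\R$, and every $v\in H^1$,
\begin{equation}\label{frozen}
\norm{v}_{L^2(B_R)}^2\leq\eta^2\sum_{j\leq J}\alpha_jn_j(v,\tau)^2+J\,\one_{|\tau|\leq\Lambda}\norm{P_{h,\tau}v}_{H^{-1}(B_{2^J})}^2.
\end{equation}
For $|\tau|>\Lambda$ this is immediate if $\Lambda$ is large and $2^J>R$. Suppose that it fails for every large $J$, for some $h_J$, $|\tau_J|\leq\Lambda$, and $v_J$ with $\norm{v_J}_{L^2(B_R)}=1$. Along a subsequence, $h_J\to h$ in $C^1_{loc}$, $\tau_J\to\tau$, and $v_J\rightharpoonup v$ in $H^1_{loc}$. Then $v\neq0$, $P_{h,\tau}v=0$, and $\sum\alpha_jn_j(v,\tau)^2<\infty$. This contradicts Lemma \ref{rellich}.

Fix $\theta\in C_c^\infty((0,2))$ with $\sum_{k\in\mathbb Z}\theta(\cdot-k)^2=1$. For large $\ell$, put $\theta_k=\theta(t/\ell-k)$ and $\varepsilon=\ell^{-2}$. Times within $2\ell$ of the endpoints of $I$ contribute $O_{R,\ell}(\mathcal F^2)$ to $\norm{u}^2_{L^2(I\times B_R)}$. So we need only consider those $k$ with $[k\ell,(k+2)\ell]\subset I$. With $h=g(k\ell,\cdot)$,
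\[
\Box_h(\theta_ku)=\theta_k\Box_gu-\theta_k'g^{0\beta}\partial_\beta u+\partial_\alpha\big(\theta_k(g-h)^{\alpha\beta}\partial_\beta u-h^{\alpha0}\theta_k'u\big).
\]
The second term and the expression in parentheses are $O(\ell^{-1}(|u|+|\partial u|))$. Apply \eqref{frozen} to the time Fourier transform of $\theta_ku$, integrate in $\tau$, and sum in $k$. On $|\tau|\leq\Lambda$, we bound the transform of $\theta_k\Box_gu$ by its $L^1L^2$ norm and use \eqref{sqsum}. For the other terms we use Plancherel's theorem and \eqref{weighted}. This gives
\[
\norm{u}_{L^2(I\times B_R)}^2\lesssim(\eta^2+C_{J,\Lambda}\ell^{-2})\norm{u}_X^2+C_{J,\Lambda,\ell}\mathcal F^2.
\]
Choose $\ell$ large and rename $\eta$.
\end{proof}

\subsection{Damping Which Is Rough in Time}
A measurable damping may oscillate as fast as the wave does, so Lemma \ref{measure} does not apply to it. We will compare it with a smooth damping. The comparison rests on the fact that the kinetic energy of a high frequency wave cannot be small on a substantial set of times.

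\begin{Lemma}\label{kinetic}
Let $|I|\leq1$, let $\Omega\subset I$ be measurable, and let $\eta>0$. For $v\in\W_I$, put $\mathcal M=\norm{\partial v}_{L^\infty L^2}+\norm{\Box_gv}_{L^1L^2}$. Then
\[
\norm{\partial v}_{L^2(\Omega\times\R^n)}\leq\eta\mathcal M+C_{\eta,|I|}\big(\norm{v_t}_{L^2(\Omega\times\R^n)}+\norm{v}_{L^2(I\times\R^n)}\big).
\]
\end{Lemma}

\begin{proof}
Let $w=S_\lambda v$ be the spatial Littlewood--Paley piece at a dyadic frequency $\lambda\geq\lambda_0\geq1/|I|$. For Lipschitz $h$, the operators $[S_\lambda,h]\partial_j$ are bounded on $L^2$ uniformly in $\lambda$. Solving the equation for $v_{tt}$ before applying $S_\lambda$, we find that $\norm{\Box_gw}_{L^1L^2}\lesssim\mathcal M$.

Let $\kappa,\sigma>0$ be small, and divide $I$ into intervals $J$ of length between $\kappa/(2\lambda)$ and $\kappa/\lambda$. Writing $\norm\cdot$ for the $L^2_x$ norm, put $S=\sup_J\norm{\partial w}$ and $F_J=\int_J\norm{\Box_gw}\,dt$. Then $\sum_JF_J^2\lesssim\mathcal M^2$, and $S\lesssim\norm{\partial w(t)}+F_J$ for all $t\in J$. If $|\Omega\cap J|\leq\sigma|J|$, this gives
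\begin{equation}\label{sparse}
\int_{\Omega\cap J}\norm{\partial w}^2\lesssim\sigma\int_J\norm{\partial w}^2+\lambda^{-1}F_J^2.
\end{equation}
Otherwise, we can choose $t_1$ and $t_2$ in the first and last thirds of $\Omega\cap J$, by measure, so that
\[
t_2-t_1\geq\frac{\sigma|J|}3,\qquad D^2:=\norm{w_t(t_1)}^2+\norm{w_t(t_2)}^2\leq\frac3{\sigma|J|}\int_{\Omega\cap J}\norm{w_t}^2.
\]
Since $\norm{w_{tt}}\lesssim\lambda S+\norm{\Box_gw}$, we have $\sup_J\norm{w_t}\lesssim D+\kappa S+F_J$. Next,
\[
\int_{t_1}^{t_2}\!\!\int g(\partial w,\partial w)=\int_{t_1}^{t_2}\!\!\int w\,\Box_gw+\Big[\int g^{00}ww_t-\tfrac12(\partial_jg^{0j})w^2\,dx\Big]_{t_1}^{t_2}.
\]
Here $\norm w\lesssim S/\lambda$ and $g(\partial w,\partial w)\geq c|\partial w|^2-Cw_t^2$. Dividing by $t_2-t_1$ gives
\[
S^2\lesssim D^2+\kappa^2S^2+F_J^2+(\sigma\kappa)^{-1}\big(S(D+F_J)+\lambda^{-1}S^2\big).
\]
Fix $\kappa$ small and structural, and take $\lambda_0$ large in terms of $\sigma$. Then $S\leq C_\sigma(D+F_J)$, so
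\begin{equation}\label{dense}
\int_{\Omega\cap J}\norm{\partial w}^2\leq C_\sigma\Big(\int_{\Omega\cap J}\norm{w_t}^2+\lambda^{-1}F_J^2\Big).
\end{equation}
Sum \eqref{sparse} and \eqref{dense} over $J$ and $\lambda$. The frequencies above $\lambda_0$ contribute at most
\[
(C\sigma+C_\sigma\lambda_0^{-1})\mathcal M^2+C_\sigma\int_\Omega\norm{v_t}^2
\]
to $\int_\Omega\norm{\partial v}^2$. The remaining frequencies contribute $O\big(\int_\Omega\norm{v_t}^2+\lambda_0^2\int_I\norm v^2\big)$. Choose $\sigma$ small and then $\lambda_0$ large.
\end{proof}

We call a constant \emph{admissible} if it depends only on the quantities listed in Theorem \ref{quant}.

\begin{prop}\label{smooth}
Let $a$ and $b$ be as in Theorem \ref{quant}, and let $R_1=2R_0+16$. There is a Lipschitz function $\bar a\geq0$, supported in $\R_+\times B_{R_1}$, which obeys the bound for $a$ in \eqref{hyp2} and satisfies \eqref{GCC} for $R=2R_0$. For every $I$, $u\in\W_I$, and $\eta>0$,
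\[
\norm{\bar au_t}_{L^2L^2}\leq\eta\norm{u}_X+C_\eta\big(\norm{\partial u}_{L^\infty L^2}+\norm{\sqrt a\,u_t}_{L^2L^2}+\norm{\Box_gu}_Y+\norm{u}_{L^2(I\times B_{R_1})}\big).
\]
The Lipschitz and control constants of $\bar a$ are admissible, and so is $C_\eta$ for fixed $\eta$.
\end{prop}

\begin{proof}
Implicit constants in this proof are admissible. Let $T_0,\beta$ be the control constants of $b$ for $R=2R_0$, and put $\beta'=\beta/(12T_0)$. Choose $r_0\leq\min(1,T_0)$ so that $|b(t,x)-b(t,y)|\leq\beta'$ when $|x-y|\leq16r_0$. Let $d=r_0/c_*$ and $I_k=[kd,(k+1)d]$. Cover $B_R$ by finitely many balls $B(y,r_0)$ with $y\in B_R$. Call $(k,y)$ \emph{good} if
\[
\Omega_{k,y}=\{t\in I_k:b(t,y)\geq2\beta'\}
\]
has measure at least $\beta'd/\sup_jc_j$. Fix a non-zero $\phi\in C_c^\infty((0,1))$ with $\phi\geq0$, and set
\[
\bar a=c\sum_{(k,y)\text{ good}}\phi\Big(\frac td-k-1\Big)\chi_{<3r_0}(x-y),
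\]
where $c>0$ is small enough for \eqref{hyp2} to hold.

Suppose that a ray stays in $B_R$ during $[s,s+T_0+3d]$. The intervals $I_k$ which meet $[s+d,s+d+T_0]$ have total length at most $3T_0$. On one of them, $b$ has mean at least $4\beta'$ along the ray. For some $y$, the ray lies in $B(y,3r_0)$ during $I_k\cup I_{k+1}$. Then $b(\cdot,y)$ has mean at least $3\beta'$ on $I_k$, so $(k,y)$ is good. Hence $\int_{I_{k+1}}\bar a\gtrsim1$ along the ray, which proves \eqref{GCC}.

Now let $(k,y)$ be good, with $I_k\subset I$, and put $v=\chi_{<8r_0}(x-y)u$. The local energy inequality, averaged over starting times in $\Omega_{k,y}$, gives
\[
\norm{\partial u}_{L^2((I_{k+1}\cap I)\times B(y,6r_0))}\lesssim\norm{\partial v}_{L^2(\Omega_{k,y}\times\R^n)}+\norm{\Box_gu}_{L^1L^2(((I_k\cup I_{k+1})\cap I)\times B_{R_1})}.
\]
Apply Lemma \ref{kinetic} on $I_k$. We have $a\geq\beta'$ on $\Omega_{k,y}\times B(y,16r_0)$, and the energy inequality gives
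\[
\mathcal M\lesssim\norm{u}_{H^1(I_k\times B_{R_1})}+\norm{\Box_gu}_{L^1L^2(I_k\times B_{R_1})}.
\]
Square and sum over good pairs, using \eqref{sqsum}. This covers all times except those within $2d$ of $\min I$, which are controlled by $\norm{\partial u}_{L^\infty L^2}$.
\end{proof}

\begin{prop}\label{slow}
Let $a$ and $b$ be as in Theorem \ref{quant}. There are admissible $\varepsilon,C>0$ such that \eqref{LED} holds with constant $C$ on every interval $I$ on which $|\partial_tg|\leq\varepsilon$.
\end{prop}

\begin{proof}
The effective damping of $\Box_g+\bar a\partial_t$ is at least $c\bar a-C\varepsilon$ on $I$, so Proposition \ref{HFprop} applies to this operator when $\varepsilon$ is small. We estimate $\bar au_t$ by Proposition \ref{smooth}, and then the lower order terms by Proposition \ref{low}, absorbing $\eta\norm u_X$ each time. For all sufficiently small $\varepsilon$, this gives
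\[
\norm u_X\leq C\big(\norm{\partial u}_{L^\infty L^2}+\norm{\sqrt a\,u_t}_{L^2L^2}+\norm{\Box_gu}_Y\big)
\]
with a fixed admissible $C$. We may replace $\Box_gu$ by $Pu$, because
\[
\norm{au_t}_{LE^*}\leq\sum_jc_j^{1/2}\norm{\sqrt a\,u_t}_{L^2(I\times A_j)}\lesssim\norm{\sqrt a\,u_t}_{L^2L^2}.
\]
Finally, \eqref{energy} gives
\[
\norm{\partial u}_{L^\infty L^2}^2+\norm{\sqrt a\,u_t}_{L^2L^2}^2\lesssim\D+\sum_j\min(2^j\varepsilon,c_j)\,\norm u_X^2.
\]
The sum tends to zero with $\varepsilon$, so the last term can be absorbed.
\end{proof}

\subsection{Localization in Time}
The following principle removes the smallness of $\partial_tg$. It holds for every asymptotically flat operator. The proof cuts $u$ along outgoing cones, so that the commutators involve only the quantities in \eqref{incoming} and small errors.

\begin{prop}\label{local}
There is a structural $\delta_0>0$ with the following property. Suppose that \eqref{LED} holds with constant $\mathcal C\geq1$ on every interval $I\subset\R_+$ of length at most $L$. If $\mathcal C^2\omega(L)\leq\delta_0$, then local energy decay holds.
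\end{prop}

\begin{proof}
Let $\rho=L/3$. Since $L^{-1/2}\leq\omega(L)\leq\delta_0$, we may assume that $\rho\geq2R_0$. Take $u\in\W_{[0,T]}$ and $\theta$ as in the proof of Proposition \ref{low}. For $k\geq-2$, set
\[
\Theta_k=\theta\Big(\frac{t-\jx}\rho-k\Big),\qquad I_k=[k\rho,(k+3)\rho]\cap[0,T].
\]
On $[0,T]\times B_{R_0}$ we have $\sum\Theta_k^2=1$, and $\Theta_k$ vanishes there unless $t\in I_k$. At $\min I_k$, the data of $\Theta_ku$ vanish for $k\geq0$. For $k=-2,-1$ their energy is $O(\norm{\partial u(0)}^2_{L^2})$ by Hardy's inequality. The hypothesis and \eqref{sqsum} therefore give
\[
\norm u^2_{H^1([0,T]\times B_{R_0})}\lesssim\sum_k\norm{\Theta_ku}_{X(I_k)}^2\lesssim\mathcal C^2\Big(\norm{\partial u(0)}_{L^2}^2+\norm{Pu}_Y^2+\sum_k\norm{[P,\Theta_k]u}^2_{L^1L^2(I_k)}\Big).
\]
For $t\in I_k$, the commutator $[P,\Theta_k]u=-2g(\partial\Theta_k,\partial u)+(P\Theta_k)u$ is supported in $B_{3\rho}$, and
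\[
|[P,\Theta_k]u|\lesssim\rho^{-1}\Big(|\partial_+u|+\jx^{-1}|u|+\big(|g-m|+\jx^{-2}\big)|\partial u|\Big).
\]
By the Cauchy--Schwarz inequality in time and \eqref{incoming},
\[
\sum_k\norm{[P,\Theta_k]u}^2_{L^1L^2(I_k)}\lesssim\D+\omega(\rho)\norm u_X^2+\sum_{2^j\leq4\rho}\frac{2^j}\rho(c_j+4^{-j})^2N_j(u)^2\lesssim\D+\omega(L)\norm u_X^2.
\]
Now \eqref{reduce} gives $\norm u_X^2\lesssim\mathcal C^2(\D+\norm{Pu}_Y^2)+\delta_0\norm u_X^2$. For small $\delta_0$, the result follows from Young's inequality.
\end{proof}

\subsection{Establishing Local Energy Decay}
\begin{proof}[Proof of Theorem \ref{quant}]
Put $K=1+V(L)$, and choose $s_0$ so that $\int_s^{s+L}\norm{\partial_tg}_{L^\infty}dt\leq K$ for $s\geq s_0$. Let $I\subset[s_0,\infty)$ have length at most $L$, and take $\varepsilon\leq1$ from Proposition \ref{slow}.

Divide $I$ into intervals of length $\varepsilon/(2M)$ and at most one shorter interval. If $\norm{\partial_tg(t)}_{L^\infty}$ exceeds $\varepsilon$ somewhere on one of them, then by \eqref{hyp1} it exceeds $\varepsilon/2$ throughout. This happens on at most $1+4MK/\varepsilon^2$ intervals. Merge consecutive intervals of the other kind. Then $I$ is a union of at most $CK$ intervals, each of which is short or satisfies $|\partial_tg|\leq\varepsilon$. On each of these, \eqref{LED} holds with an admissible constant, by the energy inequality or by Proposition \ref{slow}. Iterating, we obtain \eqref{LED} on $I$ with constant $\mathcal C=e^{C'K}$, where $C'$ is admissible.

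By hypothesis, $\mathcal C^2\omega(L)\leq e^{(2C'-1/\delta)K}\leq\delta_0$ if $\delta$ is small. Proposition \ref{local} gives local energy decay starting from time $s_0$, and the energy inequality covers $[0,s_0]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LEDthm}]
Sufficiency follows from Theorem \ref{quant} with $b=a$. Conversely, assume local energy decay and fix $R$. Suppose first that a ray $\gamma$ stays in $B_R$ during an interval $[s,s+T]$ on which $\int\norm{\partial_tg}_{L^\infty}dt\leq1$. Apply Corollary \ref{beam} to the undamped operator $\Box_g$. Then $E_\gamma\approx1$ and $\norm{\partial v_k}_{L^\infty L^2}\lesssim1$, uniformly in $T$.

Let $\varpi$ be a continuous modulus of continuity for $a$ in $x$. We have $a(t,x)\leq a(t,x(t))+\varpi(|x-x(t)|)$, and $\varpi(|x-x(t)|)\partial_tv_k\to0$ in $L^2L^2$ by \eqref{rep}. Hence
\[
\limsup_k\norm{Pv_k}_{L^1L^2}=\limsup_k\norm{a\partial_tv_k}_{L^1L^2}\lesssim\int_s^{s+T}a(t,x(t))\,dt.
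\]
Applying \eqref{LED} to $\vartheta(t-s)v_k$, with $\vartheta$ as in the proof of Theorem \ref{HFthm}, we obtain
\[
(T-1)^{1/2}\leq C_R\Big(1+\int_s^{s+T}a(t,x(t))\,dt\Big).
\]
Fix $T$ so large that the integral must be at least $1$.

Since $\omega(L)\geq L^{-1/2}$, \eqref{var} implies $\liminf V(L)/L=0$. Choose $L$ with $V(L)+1\leq\lfloor L/T\rfloor$. Then there is $s_0$ such that every interval of length $L$ in $[s_0,\infty)$ contains an interval of length $T$ on which $\int\norm{\partial_tg}_{L^\infty}dt\leq1$. As $a\geq0$, \eqref{GCC} holds with $T_R=s_0+L$ and $\beta_R=1$.
\end{proof}

\section{Counterexamples}\label{CEsec}
We now prove the three parts of Theorem \ref{sharp}. In (a) and (c) all rays are straight lines, so geometric control holds vacuously.

\subsection{Long-Range Damping}
The idea is that damping placed at the nodes of a standing wave reflects it while absorbing little. Suppose that local energy decay holds for $g=m$ and $a=a(r)$. Apply it to $e^{it}r^{(1-n)/2}\psi(r)$ and let $T\to\infty$. For $\psi\in C_c^\infty((0,\infty))$, we obtain
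\begin{equation}\label{oned}
\sup_j2^{-j/2}\norm\psi_{L^2(A_j,dr)}\leq C\sum_j2^{j/2}\Big\lVert\psi''+\psi-ia\psi-\frac{(n-1)(n-3)}{4r^2}\psi\Big\rVert_{L^2(A_j,dr)}.
\end{equation}

We may assume that $d_j\leq1$. Let $K$ be large, and put $\sigma=K^{-4}$. Choose $j_0<j_1<j_2$, with $2^{j_0}\geq K$, so that $\sum d_j\approx K^5$ over each of the two blocks $j_0<j<j_1$ and $j_1<j<j_2$. Set $a=0$ on $A_{j_0}$, $A_{j_1}$, and $A_{j_2}$. For $j$ in either block, set
\[
a(r)=d_j2^{-j-1}\sum_k\chi\Big(\frac{r-k\pi}\sigma\Big)\qquad\text{on }A_j,
\]
where $\chi$ is regarded as an even function on $\R$, and the sum is over those $k$ with $[k\pi-1,k\pi+1]\subset A_j$. The integrals $K_1,K_2$ of $a\cos^2r$ over the two blocks are comparable to $K$.

Choose a smooth $f$, supported in $A_{j_0}\cup\dots\cup A_{j_2}$, which equals $1/K_1$ on the first block and $-1/K_2$ on the second, with $|f^{(l)}|\lesssim K^{-1}r^{-l}$ for $l\leq2$. Define $\psi=f\cos r+\psi_1$, where
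\[
\psi_1(r)=i\sin r\int_0^raf\cos^2s\,ds-i\cos r\int_0^raf\sin s\cos s\,ds.
\]
The first integral lies in $[0,1]$, equals $1$ on $A_{j_1}$, and vanishes beyond the second block. By oddness, the second integral vanishes off the support of $a$ and is $O(\sigma)$ on it. So $\psi$ is bounded and compactly supported, the left side of \eqref{oned} is $\gtrsim1$, and $\psi_1=O(\sigma)$ on the support of $a$. Since $\psi_1''+\psi_1=iaf\cos r$,
\[
\psi''+\psi-ia\psi=f''\cos r-2f'\sin r-ia\psi_1.
\]
The sum in \eqref{oned} is therefore $O(K^{-1}+\sigma^{3/2}K^5+2^{-j_0})=O(K^{-1})$. Carry out this construction on disjoint ranges of $j$ for a sequence $K\to\infty$, with $a=0$ elsewhere. The resulting damping violates \eqref{oned}, which proves (a).

\subsection{A Blue-Shifted Trapped Ray}
Amplification by localized time-periodic metrics is known from \cite{CR08}. Theorem \ref{HFthm} lets us verify an example by following one ray. Let $c_0(x)>0$ be smooth, equal to $r$ near $r=1$ and to $1$ outside $B_2$. Let $\phi$ be smooth, supported in $B_2$, and equal to $1$ near $r=1$. Set
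\[
P=\partial_t^2-\dv c^2\nabla+\varepsilon\chi_{<2}\partial_t,\qquad c=c_0\big(1+\varepsilon\phi(x)(x_1\sin t-x_2\cos t)\big).
\]
Rays are straight outside $B_2$, and $a=\varepsilon$ on $B_2$, so geometric control holds. On $\tau=-c|\xi|$ the ray equations are $\dot x=c\xi/|\xi|$ and $\dot\xi=-|\xi|\nabla c$. They are solved by
\[
x(t)=(\cos t,\sin t,0,\dots,0),\qquad\xi(t)=e^{\varepsilon t}\dot x(t),
\]
because $c=1$ and $\nabla c=x-\varepsilon\dot x$ on this curve. Along it, $\aeff=a-\partial_tc/c=0$. By Theorem \ref{HFthm}, even the high frequency estimate fails. This proves (b).

\subsection{An Unstable Conformally Flat Metric}
We drive a weakly radiating cavity mode into parametric resonance. Colombini, Petkov, and Rauch \cite{CPR09} used this mechanism for time-periodic potentials. Here the potential has to come from a conformal factor. Constants below are independent of the large parameter $N$.

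Let $w_0$ be smooth, radial, and non-increasing, with $w_0=N$ on $B_1$ and $w_0=1$ for $r\geq1+1/N$. Let $H=-w_0^{-1}\dv w_0\nabla$ act on the radial functions in $L^2(w_0\,dx)$. All norms and inner products are taken in this space. Let $\phi_0$ be the radial solution of $H\phi_0=\lambda^2\chi$ which vanishes at infinity, where $\lambda>0$ is fixed by $\phi_0(0)=1$. The formula
\[
-\phi_0'(r)=\lambda^2w_0^{-1}r^{1-n}\int_0^r\chi w_0s^{n-1}ds
\]
shows that $\lambda^2\approx1/N$, that $\phi_0=1+O(\lambda^2)$ on $B_1$, and that $\phi_0=Cr^{2-n}$ for $r\geq2$, with $C\approx1$. Put $\phi=\chi(\lambda x)\phi_0$. For $r\geq1$,
\begin{equation}\label{outside}
|\phi|+\lambda^{-2}|H\phi|\lesssim r^{2-n}\one_{r\leq2/\lambda}.
\end{equation}
Consequently $\norm\phi\approx\lambda^{-1}$, while $\phi$ and $\lambda^{-2}H\phi$ both differ from $\one_{B_1}$ by $O(\lambda^{-1/2})$ in norm. The spectral theorem gives $\norm{(H^{1/2}-\lambda)\phi}\lesssim\lambda^{1/2}$. If $\Pi$ is the orthogonal projection onto $\phi$, then
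\begin{equation}\label{split}
H^{1/2}=\lambda\Pi+(1-\Pi)H^{1/2}(1-\Pi)+O(\lambda^{3/2})
\end{equation}
in operator norm.

For a small $\varepsilon>0$, let $\sigma=1+\varepsilon\phi\cos2\lambda t$ and $g=w_0\sigma^2m$. With $v=\sigma u$, the equation $\Box_gu=0$ becomes
\[
v_{tt}+Hv+Uv=0,\qquad U=\varepsilon\sigma^{-1}(4\lambda^2\phi-H\phi)\cos2\lambda t.
\]
Outside $B_1$ we have $|U|\lesssim\lambda^2/r$. On $B_1$ we have $U=\lambda^2q(\lambda t)+O(\lambda^4)$, where $q(s)=3\varepsilon\cos2s/(1+\varepsilon\cos2s)$.

Let $v$ be radial with $\norm{H^{1/2}v}=1$, and let $v_1$ be its value at $r=1$. Radial symmetry gives $|v|\lesssim1$ for $r\geq1$, and the layer $1\leq r\leq1+1/N$ has bounded $w_0$-measure. So the Poincar\'e and Hardy inequalities give $\norm{\one_{B_1}(v-v_1)}+\norm{\one_{r\geq1}v/r}\lesssim1$. Using this and \eqref{outside}, we compute $\langle v,H\phi\rangle$ in two ways:
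\[
\lambda^2v_1\norm\phi^2+O(\lambda^{1/2})=\langle v,H\phi\rangle=\lambda\langle H^{1/2}v,\phi\rangle+O(\lambda^{1/2}).
\]
It follows that, in norm,
\begin{equation}\label{rankone}
Uv=\lambda^2q(\lambda t)v_1\phi+O(\lambda^{3/2})=\lambda q(\lambda t)\,\Pi H^{1/2}v+O(\lambda^{3/2}).
\end{equation}

For a real solution $v$, put $z=H^{1/2}v+iv_t$ and $s=\lambda t$. By \eqref{split} and \eqref{rankone},
\[
i\partial_sz=\Pi z+q(s)\,\Pi\Re z+\lambda^{-1}(1-\Pi)H^{1/2}(1-\Pi)z+\mathcal R(s)z,
\]
where $\mathcal R(s)$ is real-linear, $\pi$-periodic, and of norm $O(\lambda^{1/2})$. Without $\mathcal R$, the evolution is the direct sum of a unitary group and the flow of $y''+(1+q)y=0$. In the variable $y+iy'$, the period map of the latter is
\[
z\mapsto-z+\tfrac{3\pi}4\varepsilon\,i\bar z+O(\varepsilon^2|z|).
\]
Its eigenvalues are $-1\pm3\pi\varepsilon/4+O(\varepsilon^2)$. Fix $\varepsilon$ so that one of them lies outside the unit disk. On a small circle around it, the resolvent of the complexified period map of the direct sum is bounded uniformly in $N$. By Duhamel's formula, $\mathcal R$ changes the period map by $O(\lambda^{1/2})$. So, for large $N$, the true period map also has an eigenvalue of modulus greater than one.

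For fixed $N$ we have $\norm z\approx_N\norm{\partial u}_{L^2}$, and compactly supported data are dense in the energy space. The uniform energy bound in \eqref{LED} therefore fails, which proves (c).

\end{document}
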